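\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ds}{\delta\sigma}
\newcommand{\du}{\delta u}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Fractional Euler alignment system: a short proof]{A short proof of existence and uniqueness for the fractional Euler alignment system in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

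\begin{abstract}
Danchin, Mucha, Peszek and Wr\'oblewski proved that the fractional Euler alignment system in $\R^d$ has a unique regular solution when the density is close to a constant in a critical Besov norm, and that this solution is global when the velocity is small as well. We give a short, self-contained proof of their theorem. A rescaling turns the local and the global statements into one small data problem, which we solve by a single contraction for the forcing term of the velocity equation. The nonlocal term is controlled by the ordinary product law, and the density by characteristics.
\end{abstract}

\maketitle

{\it MS Classifications:} 35Q31, 35R11, 35A01, 35A02.

\section{Introduction}

Alignment models describe large groups of agents, each of which adjusts its velocity to those of the others. The best known is the Cucker--Smale model \cite{CS}, in which two agents at distance $r$ interact with a strength $\psi(r)$. Passing formally to a kinetic description \cite{HT}, and then to distributions with a single velocity at each point, one arrives at pressureless Euler equations with a nonlocal force. For the singular weight $\psi(r)=r^{-d-\alpha}$ they form the \emph{fractional Euler alignment system}
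\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\rho\,(\partial_tu+u\cdot\nabla u)=\rho\;\pv\!\int_{\R^d}\frac{u(t,y)-u(t,x)}{|y-x|^{d+\alpha}}\,\rho(t,y)\diff y .
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, which tend to $1$ and $0$ as $|x|\to\infty$. Throughout, $d\geq1$ and $1<\alpha<2$.
\medbreak
We recall some earlier work. On the one-dimensional torus, smooth solutions with positive density are global whatever their size, by results of Shvydkoy and Tadmor \cite{ST} and, for $\alpha<1$, of Do, Kiselev, Ryzhik and Tan \cite{DKRT}. These results rest on a transported quantity that is special to one dimension. On tori of higher dimension, Shvydkoy \cite{Sh} obtained global smooth solutions from nearly aligned data. For the system with a pressure term, Bai, Miao, Tan and Xue \cite{BMTX} developed a small data theory in $L^2$-based critical Besov spaces when $d\ge2$, and Choi and Jung \cite{CJ} recently proved Sobolev estimates that are uniform in the Mach number. For \eqref{sys} itself in the whole space, Danchin, Mucha, Peszek and Wr\'oblewski \cite{DMPW} established the following theorem (see also the survey \cite{MMPZ}).

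\begin{theo}\label{main-intro}
There is $\varepsilon=\varepsilon(d,\alpha)>0$ with the following property. Let $u_0,\nabla u_0\in\dot B^{2-\alpha}_{d,1}$ and $\rho_0-1,\nabla\rho_0\in\dot B^1_{d,1}$.
\begin{enumerate}[label=(\roman*)]
\item If $\|u_0\|_{\dot B^{2-\alpha}_{d,1}}+\|\rho_0-1\|_{\dot B^1_{d,1}}<\varepsilon$, then \eqref{sys} with data $(\rho_0,u_0)$ has exactly one solution on $I=\R_+$ such that
\begin{equation}\label{class}
u,\nabla u\in\cC_b(I;\dot B^{2-\alpha}_{d,1})\cap L^1(I;\dot B^2_{d,1}),\qquad
\rho-1,\nabla\rho\in\cC_b(I;\dot B^1_{d,1}).
\end{equation}
\item If only $\|\rho_0-1\|_{\dot B^1_{d,1}}<\varepsilon$, the same is true on $I=[0,T]$, for some $T>0$ that is bounded from below in terms of the norms of the data.
\end{enumerate}
\end{theo}

The purpose of this paper is to give a simpler proof of Theorem \ref{main-intro}. The only earlier proof that we know is that of \cite{DMPW}. It builds smooth approximate solutions, bounds them first at critical and then at higher regularity, shows that they converge, and recovers the regularity of the limit. Large velocities and uniqueness each need a further set of estimates. Three observations allow us to do without most of this.

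First, the system is invariant under
\begin{equation}\label{scaling}
\rho^\lambda(t,x)=\rho(\lambda^\alpha t,\lambda x),\qquad
u^\lambda(t,x)=\lambda^{\alpha-1}u(\lambda^\alpha t,\lambda x).
\end{equation}
This transformation preserves the two norms in (i) and multiplies the corresponding norms of the gradients by $\lambda$. The additional derivative may thus be assumed small, and needs no separate treatment. On a unit time interval, even a large velocity becomes small in the norm that matters.

Second, once the mean value formula is used, the nonlocal term is an integral of products against an odd kernel. We subtract the value of the product at the origin and apply the product law under the integral sign. This replaces the iterated differences, auxiliary Lebesgue exponents and Fourier multiplier analysis of \cite[Lemma 3.1]{DMPW}.

Third, we take as unknown the forcing term of the velocity equation. The density and the velocity are then solutions of linear problems, so they have the regularity \eqref{class} from the outset. The fixed point argument also gives uniqueness in the whole class \eqref{class}, with no new estimate.
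\medbreak
The individual devices are known. The form \eqref{ren} of the system and the use of the mean value formula come from \cite{DMPW}. D'Ancona \cite{DA} used finite differences to obtain short proofs of fractional Leibniz rules. Rescaling to make a subcritical norm small is standard, and imposing smallness on the free evolution goes back to Kato \cite{Ka}. Bounding in a high norm while contracting in a low one is classical for hyperbolic systems \cite{Ma}. The exponential weight in our metric is Bielecki's \cite{Bi}, and transporting each dyadic block separately is an idea of Vishik \cite{Vi}. What we add is the way they are combined. We use no result of \cite{DMPW} and no commutator estimate: from Besov theory we take only Bernstein's inequalities and the elementary facts in Lemma \ref{basic}\ref{ban}--\ref{int}.

The decay of the velocity proved in \cite[Corollary 1.1]{DMPW} also follows at once.

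\begin{coro}\label{decay}
In case {\rm(i)}, $u(t)$ and $\nabla u(t)$ tend to $0$ in $\dot B^{2-\alpha}_{d,1}$ as $t\to\infty$. In particular, $\|u(t)\|_{L^\infty}\to0$.
\end{coro}

Section \ref{prel} fixes the notation. In Section \ref{res} we rewrite the system and state the small data result to which the theorem reduces. Section \ref{prof} contains the proof. Two standard linear estimates and Corollary \ref{decay} are proved in the appendix.

\section{Preliminaries}\label{prel}

Constants $C$ and $c$ depend only on $d$ and $\alpha$. We set
\[
s:=2-\alpha\in(0,1),\qquad \alpha':=\frac{\alpha}{\alpha-1}.
\]
We write $I_T=[0,T]$ for $T<\infty$, $I_\infty=\R_+$, and $L^q_TY=L^q(I_T;Y)$.

\subsection*{Fractional Laplacian}
Let $L:=\mu(-\Delta)^{\alpha/2}$ be the Fourier multiplier with symbol $\mu|\xi|^\alpha$, where $\mu:=\int_{\R^d}(1-\cos y_1)|y|^{-d-\alpha}\diff y>0$. On $\cC^2_b$ it is given by
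\[
Lu(x)=-\,\pv\!\int_{\R^d}\frac{u(x+y)-u(x)}{|y|^{d+\alpha}}\diff y .
\]

\subsection*{Besov spaces}
Let $\dot S_j$ and $\dot\Delta_j=\dot S_{j+1}-\dot S_j$, $j\in\Z$, be the usual Littlewood--Paley operators \cite[Chap.~2]{BCD}. Bernstein's inequalities read
\begin{equation}\label{bern}
\|\nabla^k\dot\Delta_jf\|_{L^d}\simeq2^{jk}\|\dot\Delta_jf\|_{L^d},\qquad
\|\dot\Delta_jf\|_{L^\infty}\le C2^j\|\dot\Delta_jf\|_{L^d}.
\end{equation}
We use two families of norms, written with single and double bars:
\[
|f|_r:=\sum_{j\in\Z}2^{jr}\|\dot\Delta_jf\|_{L^d},\qquad \|f\|_r:=|f|_r+|\nabla f|_r .
\]
The space $B^r:=\dot B^r_{d,1}$ consists of the tempered distributions with $|f|_r<\infty$ and $\|\dot S_jf\|_{L^\infty}\to0$ as $j\to-\infty$. We let $\BB^r$ be the space of all $f\in B^r$ with $\|f\|_r<\infty$. A statement holds \emph{with double bars} if it stays true when each $B^r$ is replaced by $\BB^r$, and each single-bar norm by its double-bar version.

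\begin{lem}[Properties of the spaces $B^r$]\label{basic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{ban} For $r\le1$, $B^r$ is a Banach space, in which $f=\sum_j\dot\Delta_jf$. Moreover $B^0\hookrightarrow L^d$, and $B^1$ embeds in the continuous functions vanishing at infinity.
\item\label{int} We have $|\nabla f|_r\simeq|f|_{r+1}$, and $|f(\lambda\,\cdot)|_r=\lambda^{r-1}|f|_r$ for $\lambda\in2^\Z$. Also $|f|_{(1-\theta)r+\theta r'}\le|f|_r^{1-\theta}|f|_{r'}^\theta$ for $0\le\theta\le1$. In particular $\BB^s\hookrightarrow B^1$.
\item\label{prod} For $r=s$ and $r=1$ we have $|fg|_r\le C|f|_1|g|_r$. This holds also with double bars.
\item\label{gn} For $f\in W^{2,d}$ we have $|f|_1\le C\|f\|_{L^d}^{1/2}\|\nabla^2f\|_{L^d}^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{ban} and \ref{int}, see \cite[Chap.~2]{BCD}. For \ref{prod}, use Bony's decomposition
\[
fg=\sum_j\bigl(\dot S_jf\,\dot\Delta_jg+\dot\Delta_jf\,\dot S_{j+1}g\bigr).
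\]
The $j$-th term has spectrum in a ball of radius $C2^j$. As $r>0$, its $B^r$ norm is at most $C2^{jr}$ times its $L^d$ norm. By \eqref{bern}, $\|\dot S_jf\|_{L^\infty}\le C|f|_1$ and $\|\dot S_{j+1}g\|_{L^\infty}\le C2^{j(1-r)}|g|_r$. Summing in $j$ gives the estimate, and the Leibniz rule gives it with double bars. For \ref{gn}, sum the bounds $2^j\|\dot\Delta_jf\|_{L^d}\le C\min\bigl(2^j\|f\|_{L^d},2^{-j}\|\nabla^2f\|_{L^d}\bigr)$.
\end{proof}

\section{Reformulation of the system and of the main result}\label{res}

Let $(\rho,u)$ be a solution in the class \eqref{class}. Along the trajectories of $u$ we have $\frac{\mathrm d}{\mathrm dt}\rho=-\rho\div u$, so $\rho$ is positive if $\rho_0$ is. This is the case for small $\varepsilon$, by Lemma \ref{basic}\ref{ban}. We may therefore divide the second equation of \eqref{sys} by $\rho$. With $\sigma:=\rho-1$, the system is equivalent to
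\begin{equation}\label{ren}
\left\{
\begin{aligned}
&\partial_t\sigma+\div(\sigma u)=-\div u,\\
&\partial_tu+Lu=F(u,\sigma):=N(u,\sigma)-u\cdot\nabla u,
\end{aligned}
\right.
\end{equation}
where
\[
N(u,\sigma)(x):=\pv\!\int_{\R^d}\frac{u(x+y)-u(x)}{|y|^{d+\alpha}}\,\sigma(x+y)\diff y .
\]
The class \eqref{class} becomes
\[
E_T:=\bigl\{(\sigma,u):\ \sigma\in\cC_b(I_T;\BB^1),\ \ u\in\cC_b(I_T;\BB^s)\cap L^1_T\BB^2\bigr\}.
\]
We measure velocities by
\[
|u|_{X_T}:=\|u\|_{L^1_TB^2}+\|u\|_{L^\alpha_TB^{s+1}}+\|u\|_{L^{\alpha'}_TB^1},\qquad
\|u\|_{X_T}:=|u|_{X_T}+|\nabla u|_{X_T}.
\]
The three terms in $|u|_{X_T}$ are the norms of $L^q_TB^{s+\alpha/q}$ for $q=1,\alpha,\alpha'$. By interpolation, $\|u\|_{X_T}$ is finite whenever $(\sigma,u)\in E_T$.

Both parts of Theorem \ref{main-intro} will be deduced from the following statement.

\begin{theo}\label{main}
There is $\eta=\eta(d,\alpha)>0$ such that, if $0<T\le\infty$, $\sigma_0\in\BB^1$, $u_0\in\BB^s$ and
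\begin{equation}\label{small}
\|\sigma_0\|_1+\|e^{-tL}u_0\|_{X_T}\le\eta,
\end{equation}
then \eqref{ren} with data $(\sigma_0,u_0)$ has exactly one solution in $E_T$.
\end{theo}

The next lemma is all that we need to know about the nonlocal term. It corresponds to the case $\theta=0$ of \cite[Lemma 3.1]{DMPW}.

\begin{lem}\label{cruc}
Let $u\in\BB^s\cap\BB^2$ and $\sigma\in\BB^1$. The principal value defining $N(u,\sigma)$ converges uniformly in $x$, and
\[
|N(u,\sigma)|_s\le C|u|_2\,|\sigma|_1,\qquad \|N(u,\sigma)\|_s\le C\|u\|_2\,\|\sigma\|_1 .
\]
\end{lem}

The proof of Theorem \ref{main-intro} has five steps.
\begin{enumerate}
\item We prove Lemma \ref{cruc}.
\item We define a map $\Phi$ on a ball of forcing terms.
\item We show that $\Phi$ is a contraction, which gives existence in Theorem \ref{main}.
\item We show that every solution comes from that ball, which gives uniqueness.
\item We reduce Theorem \ref{main-intro} to Theorem \ref{main} by rescaling.
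\end{enumerate}

\section{Proof of the main result}\label{prof}

\subsection*{Step 1: Proof of Lemma \ref{cruc}}
Write $\sT_yg:=g(\cdot+y)$. By \eqref{bern}, for $0\le\theta\le1$,
\[
\|\dot\Delta_j(\sT_{\theta y}g-g)\|_{L^d}\le C\min(1,2^j|y|)\,\|\dot\Delta_jg\|_{L^d}.
\]
Since $1<\alpha<2$, we have $\int_{\R^d}\min(1,2^j|y|)\,|y|^{1-d-\alpha}\diff y=C2^{j(\alpha-1)}$. As $s+\alpha-1=1$, it follows that
\begin{equation}\label{differences}
\int_{\R^d}|\sT_{\theta y}g-g|_s\,\frac{\diff y}{|y|^{d+\alpha-1}}\le C|g|_1 .
\end{equation}

Let $w:=\nabla u$, so that $\sT_yu-u=\int_0^1y\cdot\sT_{\theta y}w\diff\theta$. For $\delta>0$, the kernel $y|y|^{-d-\alpha}$ is odd and integrable on $\{|y|>\delta\}$, so its integral there vanishes. Hence
\begin{equation}\label{rep}
\int_{|y|>\delta}\frac{\sT_yu-u}{|y|^{d+\alpha}}\,\sT_y\sigma\diff y
=\int_0^1\!\!\int_{|y|>\delta}\frac{y}{|y|^{d+\alpha}}\cdot\bigl(\sT_{\theta y}w\;\sT_y\sigma-w\sigma\bigr)\diff y\diff\theta .
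\end{equation}
The bracket equals $(\sT_{\theta y}w-w)\,\sT_y\sigma+w\,(\sT_y\sigma-\sigma)$. By Lemma \ref{basic}\ref{prod}, its $B^s$ norm is at most
\[
C|\sT_{\theta y}w-w|_s\,|\sigma|_1+C|w|_1\,|\sT_y\sigma-\sigma|_s .
\]
By \eqref{differences}, the right-hand side of \eqref{rep} with $\delta=0$ therefore converges absolutely in $B^s$, and its norm is at most $C|w|_1|\sigma|_1$. The product law and \eqref{differences} both hold with double bars, hence so does this conclusion. Finally, convergence in $\BB^s$ implies uniform convergence. \qed
\medbreak
Lemma \ref{cruc}, the bound $|v\cdot\nabla u|_s\le C|v|_1|u|_{s+1}$ and H\"older's inequality in time give
\begin{equation}\label{bil}
\int_0^t|N(u,\sigma)|_s\diff\tau\le C|u|_{X_t}\sup_{I_t}|\sigma|_1,\qquad
\int_0^t|v\cdot\nabla u|_s\diff\tau\le C|v|_{X_t}|u|_{X_t},
\end{equation}
and the same inequalities with double bars.

\subsection*{Step 2: The fixed point map}
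We use two standard linear results, both proved in the appendix.

\begin{prop}\label{heat}
Let $u_0\in B^s$ and $f\in L^1_TB^s$. The problem $\partial_tu+Lu=f$, $u(0)=u_0$, has exactly one solution in $\cC_b(I_T;B^s)$, and for $t\le T$,
\[
\sup_{I_t}|u|_s+|u|_{X_t}\le C\Bigl(|u_0|_s+\int_0^t|f|_s\diff\tau\Bigr).
\]
This holds also with double bars. Moreover, $|e^{-tL}g|_1\le C|g|_1$ for all $t\ge0$.
\end{prop}

\begin{prop}\label{transport}
There is $c_0>0$ such that the following is true for every vector field $u\in\cC_b(I_T;\BB^s)$ with $\int_0^T\|u\|_2\diff t\le c_0$. Let $\sigma_0\in B^1$ and $g\in L^1_TB^1$. The problem $\partial_t\sigma+\div(\sigma u)=g$, $\sigma(0)=\sigma_0$, has exactly one continuous solution. It belongs to $\cC_b(I_T;B^1)$, and for $t\le T$,
\[
\sup_{I_t}|\sigma|_1\le C\Bigl(|\sigma_0|_1+\int_0^t|g|_1\diff\tau\Bigr).
\]
For the same $u$, this holds also with double bars.
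\end{prop}

Assume \eqref{small}, with $\eta\le1$ to be chosen small, and set
\[
K_T:=\Bigl\{f\in L^1_T\BB^s:\ \int_0^T\|f\|_s\diff t\le\eta\Bigr\}.
\]
For $f\in K_T$, let $u_f$ and then $\sigma_f$ solve
\[
\partial_tu_f+Lu_f=f,\qquad \partial_t\sigma_f+\div(\sigma_fu_f)=-\div u_f,
\]
with data $u_0$ and $\sigma_0$. Proposition \ref{heat}, applied to $u_f-e^{-tL}u_0$, gives $\|u_f\|_{X_T}\le C\eta$. For small $\eta$, Proposition \ref{transport} then applies, and we obtain
\begin{equation}\label{bound}
(\sigma_f,u_f)\in E_T,\qquad \|u_f\|_{X_T}+\sup_{I_T}\|\sigma_f\|_1\le C\eta .
\end{equation}
Define $\Phi(f):=F(u_f,\sigma_f)$. By \eqref{bil} with double bars, for small $\eta$,
\begin{equation}\label{half}
\int_0^T\|\Phi(f)\|_s\diff t\le C\eta^2\le\frac\eta2 .
\end{equation}
Thus $\Phi$ maps $K_T$ to itself. If $\Phi(f)=f$, then $(\sigma_f,u_f)$ is a solution of \eqref{ren} in $E_T$.

\subsection*{Step 3: Existence}
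We equip $K_T$ with the metric
\[
\dist(f,\bar f):=\sup_{t\in I_T}\,e^{-t}\int_0^t|f-\bar f|_s\diff\tau .
\]
It is complete. Indeed, since $B^s$ is a Banach space, a Cauchy sequence in $K_T$ converges for this metric to some locally integrable $B^s$-valued function $f$. A subsequence converges in $B^s$ at almost every time. Fatou's lemma in the variables $(t,j)$ then shows that $f\in K_T$.

Let $f,\bar f\in K_T$ and $D:=\dist(f,\bar f)$. Denote by $(\sigma,u)$ and $(\bar\sigma,\bar u)$ the associated pairs, and put $\ds:=\sigma-\bar\sigma$ and $\du:=u-\bar u$. By Proposition \ref{heat}, for all $t\in I_T$,
\begin{equation}\label{du}
|\du(t)|_s+|\du|_{X_t}\le Ce^tD .
\end{equation}
Next,
\[
\partial_t\ds+\div(\ds\,u)=-(1+\bar\sigma)\div\du-\du\cdot\nabla\bar\sigma,\qquad \ds(0)=0 .
\]
By \eqref{bound} and Lemma \ref{basic}, the $B^1$ norm of the right-hand side is at most
\[
C\bigl(|\du|_2+|\du|_1\bigr)\le C\bigl(|\du|_2+|\du|_s\bigr).
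\]
Proposition \ref{transport} on $[0,t]$ and \eqref{du} now give
\begin{equation}\label{dsigma}
\sup_{I_t}|\ds|_1\le Ce^tD+C\int_0^te^\tau D\diff\tau\le Ce^tD .
\end{equation}
The last inequality is the reason for the weight $e^{-t}$. Finally,
\[
\Phi(f)-\Phi(\bar f)=N(\du,\sigma)+N(\bar u,\ds)-\du\cdot\nabla u-\bar u\cdot\nabla\du .
\]
In each term, one factor is controlled by \eqref{bound} and the other by \eqref{du} or \eqref{dsigma}. So \eqref{bil} yields
\[
\int_0^t|\Phi(f)-\Phi(\bar f)|_s\diff\tau\le C\eta\,e^tD .
\]
We fix $\eta$ so small that also $C\eta\le1/2$. Note that it does not depend on $T$. Then $\Phi$ is a contraction and has exactly one fixed point in $K_T$. This proves existence in Theorem \ref{main}.

\subsection*{Step 4: Uniqueness}
Let $(\sigma,u)\in E_T$ be any solution of \eqref{ren} with data $(\sigma_0,u_0)$, and put $f:=F(u,\sigma)$. By \eqref{bil}, $f\in L^1_T\BB^s$. Hence $m(t):=\int_0^t\|f\|_s\diff\tau$ is continuous, and $m(0)=0$.

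Suppose that $m(t)\le\eta$ for some $t>0$. Condition \eqref{small} holds with $t$ in place of $T$, and the restriction of $f$ to $[0,t]$ lies in $K_t$. Uniqueness for the two linear problems shows that $(\sigma,u)=(\sigma_f,u_f)$ on $[0,t]$. So $f=\Phi(f)$ there, and \eqref{half} gives $m(t)\le\eta/2$.

Thus $m$ takes no value in $(\eta/2,\eta]$, and by continuity $m\le\eta/2$ on $I_T$. Consequently $f$ is the fixed point of $\Phi$ in $K_T$, and $(\sigma,u)=(\sigma_f,u_f)$. Theorem \ref{main} is proved. \qed

\subsection*{Step 5: Rescaling and proof of Theorem \ref{main-intro}}
For $\lambda\in2^\Z$, the transformation \eqref{scaling} maps the solutions of \eqref{ren} in $E_{\lambda^\alpha T}$ bijectively onto those in $E_T$. The new data are $\sigma_0^\lambda=\sigma_0(\lambda\,\cdot)$ and $u_0^\lambda=\lambda^{\alpha-1}u_0(\lambda\,\cdot)$. Put $A:=|\nabla\sigma_0|_1+|\nabla u_0|_s$. By Lemma \ref{basic}\ref{int},
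\begin{gather*}
|\sigma_0^\lambda|_1=|\sigma_0|_1,\qquad |u_0^\lambda|_s=|u_0|_s,\qquad |u_0^\lambda|_1=\lambda^{\alpha-1}|u_0|_1,\\
|\nabla\sigma_0^\lambda|_1+|\nabla u_0^\lambda|_s=\lambda A .
\end{gather*}
Let $v:=e^{-tL}u_0^\lambda$. Proposition \ref{heat} gives
\begin{equation}\label{glob}
\|\sigma_0^\lambda\|_1+\|v\|_{X_\infty}\le C_*\bigl(|\sigma_0|_1+|u_0|_s+\lambda A\bigr).
\end{equation}
For each of the indices $r=2,\,s+1,\,1$ we have $1\le r\le r+1$, so that $|v|_r\le|v|_1+C|\nabla v|_r$. On the time interval $[0,1]$ this implies
\[
\|v\|_{X_1}\le3\sup_{[0,1]}|v|_1+C|\nabla v|_{X_1}.
\]
Using Proposition \ref{heat} again, and enlarging $C_*=C_*(d,\alpha)$ if necessary, we get
\begin{equation}\label{loc}
\|\sigma_0^\lambda\|_1+\|v\|_{X_1}\le C_*\bigl(|\sigma_0|_1+\lambda^{\alpha-1}|u_0|_1+\lambda A\bigr).
\end{equation}

Fix $\varepsilon\le\eta/(2C_*)$, small enough for $|\sigma_0|_1<\varepsilon$ to imply $\rho_0>0$. Choose $\lambda\in2^\Z$ such that
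\[
\lambda^{\alpha-1}|u_0|_1+\lambda A\le\varepsilon .
\]
In case (i), \eqref{glob} shows that the rescaled data satisfy \eqref{small} with $T=\infty$. In case (ii), \eqref{loc} shows that they satisfy it with $T=1$. We apply Theorem \ref{main} and undo the scaling. This gives exactly one solution in the class \eqref{class}, on $\R_+$ in case (i) and on $[0,\lambda^\alpha]$ in case (ii). For nonzero data, the largest admissible $\lambda$ gives the existence time
\[
T=\lambda^\alpha\ge c\,\min\bigl(|u_0|_1^{-\alpha'},\,A^{-\alpha}\bigr),
\]
where $|u_0|_1\le C\|u_0\|_s$. The proof of Theorem \ref{main-intro} is complete. \qed

\appendix
\section{Proofs of Propositions \ref{heat} and \ref{transport} and of Corollary \ref{decay}}

\begin{proof}[Proof of Proposition \ref{heat}]
We start from the well-known bound (see \cite{HK})
\begin{equation}\label{block}
\|e^{-tL}\dot\Delta_jg\|_{L^d}\le Ce^{-c2^{j\alpha}t}\|\dot\Delta_jg\|_{L^d}.
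\end{equation}
By dilation it is enough to check it for $j=0$. Let $\phi\in\cC_c^\infty(\R^d\setminus\{0\})$ equal $1$ on the support of the symbol of $\dot\Delta_0$. The derivatives of $\phi(\xi)e^{-\mu t|\xi|^\alpha}$ of order at most $d+1$ are bounded by $Ce^{-ct}$. Its inverse Fourier transform is therefore bounded by $Ce^{-ct}(1+|x|)^{-d-1}$, and \eqref{block} follows. In particular $|e^{-tL}g|_1\le C|g|_1$.

The operator $L$ is bounded on $L^d$ functions with spectrum in a fixed annulus. So each block $\dot\Delta_ju$ solves a linear ordinary differential equation in a Banach space. It is uniquely determined, continuous in time, and given by Duhamel's formula. By \eqref{block}, for $1\le q\le\infty$,
\[
2^{j\alpha/q}\|\dot\Delta_ju\|_{L^q_tL^d}\le C\bigl(\|\dot\Delta_ju_0\|_{L^d}+\|\dot\Delta_jf\|_{L^1_tL^d}\bigr).
\]
Multiply by $2^{js}$ and sum over $j$. The case $q=\infty$ shows that $\sum_j\dot\Delta_ju$ converges in $\cC_b(I_T;B^s)$. The cases $q=\infty,1,\alpha,\alpha'$ give the estimate. For double bars, apply the result to $\nabla u$ as well.
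\end{proof}

\begin{proof}[Proof of Proposition \ref{transport}]
Let $c_0\le1$. By Lemma \ref{basic}, $u$ is bounded and continuous, and
\[
\int_0^T\bigl(\|\nabla u\|_{\cC^1_b}+\|\nabla^2u\|_{L^d}\bigr)\diff t\le C .
\]
Let $\Psi_{\tau,t}(x)$ be the position at time $\tau$ of the trajectory of $u$ that passes through $x$ at time $t$. Then $\Psi_{\tau,t}$ is a $\cC^2$ diffeomorphism with inverse $\Psi_{t,\tau}$. Gronwall's lemma gives $\|\nabla\Psi_{\tau,t}\|_{L^\infty}\le C$ for all $\tau$ and $t$. Hence composition with $\Psi_{\tau,t}$ is uniformly bounded on $L^d$. Differentiating the equation of the trajectories twice and using Gronwall's lemma again, we find
\[
|\nabla^2\Psi_{\tau,t}|\le C\int_0^T|\nabla^2u(t')|\circ\Psi_{t',t}\diff t',
\qquad\text{so that}\qquad \|\nabla^2\Psi_{\tau,t}\|_{L^d}\le C .
\]

Let $h\in B^1$ and $h_j:=\dot\Delta_jh$. We have $\|h_j\circ\Psi_{\tau,t}\|_{L^d}\le C\|h_j\|_{L^d}$. By the chain rule and \eqref{bern},
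\[
\|\nabla^2(h_j\circ\Psi_{\tau,t})\|_{L^d}\le C\|\nabla^2h_j\|_{L^d}+C\|\nabla h_j\|_{L^\infty}\le C2^{2j}\|h_j\|_{L^d}.
\]
Lemma \ref{basic}\ref{gn} gives $|h_j\circ\Psi_{\tau,t}|_1\le C2^j\|h_j\|_{L^d}$, and summing over $j$,
\begin{equation}\label{comp}
|h\circ\Psi_{\tau,t}|_1\le C|h|_1 .
\end{equation}
Each $h_j\circ\Psi_{\tau,t}$ depends continuously on $(\tau,t)$ in $L^d$, as one sees by approximating $h_j$ with continuous, compactly supported functions. By Lemma \ref{basic}\ref{gn}, it does so in $B^1$ as well. The series converges uniformly in $(\tau,t)$, so $h\circ\Psi_{\tau,t}$ is continuous in $(\tau,t)$ with values in $B^1$.

Now consider the system
\begin{equation}\label{system}
\partial_tb+u\cdot\nabla b+Mb=G,\qquad b(0)=b_0,
\end{equation}
where $b_0\in B^1$, $G\in L^1_TB^1$, and the matrix $M$ satisfies $\int_0^T|M|_1\diff t\le Cc_0$. By the method of characteristics, a continuous $b$ solves \eqref{system} if and only if
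\[
b(t)=b_0\circ\Psi_{0,t}+\int_0^t(G-Mb)(\tau)\circ\Psi_{\tau,t}\diff\tau .
\]
Along each trajectory this is a linear ordinary differential equation, so there is exactly one continuous solution. By \eqref{comp}, the continuity just proved and Lemma \ref{basic}\ref{prod}, the right-hand side is an affine map of $\cC_b(I_T;B^1)$ into itself. Its Lipschitz constant is at most $Cc_0$, which is at most $1/2$ for small $c_0$. Hence $b\in\cC_b(I_T;B^1)$ and
\[
\sup_{I_t}|b|_1\le C\Bigl(|b_0|_1+\int_0^t|G|_1\diff\tau\Bigr).
\]

Taking $b=\sigma$, $M=\div u$ and $G=g$ proves the statement with single bars. If $\sigma_0\in\BB^1$ and $g\in L^1_T\BB^1$, then $\sigma_0\in\cC^1_b$ and $g,\div u\in L^1_T\cC^1_b$. The solution given by characteristics then has a continuous gradient, which satisfies
\[
(\partial_t+u\cdot\nabla)\partial_k\sigma+\partial_ku\cdot\nabla\sigma+\partial_k\sigma\div u+\sigma\,\partial_k\div u=\partial_kg .
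\]
So $b=(\sigma,\nabla\sigma)$ solves \eqref{system} with $G=(g,\nabla g)$ and a matrix $M$ such that $|M|_1\le C\|u\|_2$. This proves the statement with double bars.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
By \eqref{block} and dominated convergence, $e^{-tL}$ is uniformly bounded on $\BB^s$ and tends strongly to $0$ as $t\to\infty$. By \eqref{bil}, $f:=F(u,\sigma)$ belongs to $L^1(\R_+;\BB^s)$. Dominated convergence in
\[
u(t)=e^{-tL}u_0+\int_0^te^{-(t-\tau)L}f(\tau)\diff\tau
\]
gives $\|u(t)\|_s\to0$. The last assertion follows from $\BB^s\hookrightarrow L^\infty$.
\end{proof}

\end{document}
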